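\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\DA}{DA^S}
\newcommand{\eps}{\varepsilon}

\title{The Limits of Rank-Dependent Priorities\\ without Strategy-Proofness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{eguchi} shows that a deterministic, strategy-proof school choice mechanism cannot reward students for ranking a school highly: under rank monotonicity and stability for the modified priorities, it reproduces student-proposing Deferred Acceptance (DA). This paper strengthens that theorem in two ways and allows random mechanisms throughout. First, neither dominant strategies nor truthful reporting is needed. A strategy profile that ever produces an outcome other than DA is an ordinal Bayesian equilibrium only for a null set of independent priors. Examples show that the null set cannot be removed and that independence is essential. Second, if no student can gain more than $\eps$ by misreporting, the expected number of the $n$ students whose assignment differs from DA is at most $n^22^n\eps$. No polynomial factor suffices: there are mechanisms with $\eps=2^{-\Omega(\sqrt n)}$ that reward eagerness with certainty at some preference profile.
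\end{abstract}

\section{Introduction}\label{sec:intro}
Under the Boston mechanism and the Taiwan assignment mechanism \citep{dur}, a student's standing at a school depends on where she places that school in her list. Such rules are meant to favor eager applicants, and they are manipulable. \citet{eguchi} proves that the manipulability cannot be designed away. In his model the designer first modifies the schools' priorities in response to the reports and then selects a matching that is stable for the modified priorities (RD stability). A student may overtake another only at a school that she ranks more highly (rank monotonicity). His main theorem states that every deterministic, strategy-proof mechanism of this kind has the same outcome as the student-proposing Deferred Acceptance mechanism ($\DA$) with the original priorities.

Strategy-proofness protects against a student who knows every other report, and a single profitable deviation, however small, violates it. A policymaker may be content with less. Eguchi therefore closes by asking what can be done under a weaker incentive requirement that is ordinal and reflects what students plausibly know. This paper studies two such requirements.

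The first is ordinal Bayesian equilibrium. Students know only the distribution of the others' preferences, and each student's report must be optimal for every utility function consistent with her ranking. The report need not be truthful. My main result, Theorem~\ref{thm:eq}, shows that this relaxation is almost never of use. For any mechanism satisfying the two axioms, a strategy profile either yields the $\DA$ outcome for the true preferences, or it is an equilibrium only for a null set of independent priors. For deterministic mechanisms and pure strategies, one explicit open set of priors of full measure serves for all mechanisms at once. The exceptions are real: the conclusion fails at some independent priors and on an open set of correlated priors.

The second requirement tolerates gains from misreporting of size $\eps$. Theorem~\ref{thm:upper} shows that the outcome is then within $n^22^n\eps$ of $\DA$ at every preference profile. One would like a polynomial in place of $n^22^n$, and for mechanisms that are stable under the original priorities the factor $n$ is enough. Theorem~\ref{thm:lower} shows that with rank-dependent priorities the factor must be at least $2^{\sqrt{n/3}}/8$. A designer can turn a minute failure of strategy-proofness into a certain reward for eagerness. Each of Theorems~\ref{thm:eq} and~\ref{thm:upper} contains Eguchi's theorem as a special case.

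\paragraph{Related Literature.}
That $\DA$ is the only stable and strategy-proof mechanism goes back to \citet{alcalde}. \citet{ayoade} extend this to rank-partition stable rules, \citet{sasaki} proves an incompatibility for school-specific priority modifications, and \citet{eguchi} treats all rank monotone modifications. Eguchi's proof follows a sequence of students, each of whom lists only her $\DA$ school; see \citet{hirata} for a related use of shortened lists. My Lemma~\ref{lem:key} builds on this idea. With lotteries or approximate incentives a single sequence cannot be followed, so I sum over all sets of deviating students. The last step of the lemma is a quantitative form of the truncation argument of \citet{apr} and \citet{alva}. \citet{papai} has recently strengthened their result, showing that $\DA$ cannot be Pareto improved by any mechanism in which every attainable school can be attained by listing it alone.

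Ordinal Bayesian incentive compatibility is due to \citet{daspremont}. The idea that a generic prior turns interim equalities into ex post equalities comes from \citet{majumdar}, and I use it in the polynomial form of \citet{dasgupta}. \citet{mishra} and \citet{dasgupta} derive strategy-proofness in this way under an additional condition, elementary monotonicity, which restricts how a student's assignment responds to her own report. I impose no such condition, and I also cover untruthful equilibria. In matching, \citet{ehlers} characterize the priors for which truth-telling is an ordinal equilibrium of a stable mechanism. \citet{jaramillo} show that rank-priority mechanisms, a family containing the Boston mechanism, do not implement the stable matchings under incomplete information. \citet{featherstone} observe that truth-telling can be an ordinal equilibrium of the Boston mechanism in symmetric environments, and \citet{bhargava} show that correlated beliefs permit many ordinally incentive compatible voting rules. Example~\ref{ex:boston} is a small instance of both phenomena. Finally, the market in Theorem~\ref{thm:lower} is modeled on comparator networks, whose connection with stable matching is due to \citet{mayr}.

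\paragraph{} Section~\ref{sec:model} sets out the model, and Section~\ref{sec:main} states the equilibrium result. Section~\ref{sec:analysis} applies it to the Boston mechanism and examines its hypotheses. Section~\ref{sec:approx} treats approximate strategy-proofness, and Section~\ref{sec:conclusion} concludes. The proofs are collected in Appendix~\ref{app}.

\section{Model}\label{sec:model}
\subsection{Primitives}
A market consists of a set $I$ of $n$ students, a finite set $C$ of schools, capacities $q_c\ge1$, and a strict original priority order $\succ_c$ over $I$ for each school. The market, including $\succ=(\succ_c)_{c\in C}$, is fixed. Let $\mathcal P$ be the set of strict orders over $C\cup\{\emptyset\}$, where $\emptyset$ means being unmatched. Student $i$ has a preference $P_i\in\mathcal P$ with weak part $R_i$, and $r_{ic}(P_i)$ is the position of $c$ in it. A school is acceptable if it is ranked above $\emptyset$. I often write a preference as its list of acceptable schools, so that $(c)$ has $c$ as its only acceptable school. A preference is \emph{empty} if it ranks $\emptyset$ first.

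A matching $\mu:I\to C\cup\{\emptyset\}$ assigns at most $q_c$ students to each school $c$, and $\mu(c)$ denotes the set of these students. It is individually rational if $\mu(i)\,R_i\,\emptyset$ for all $i$. It is stable for $(P,\succ)$ if, in addition, whenever $c\,P_i\,\mu(i)$, school $c$ is full and $j\succ_c i$ for all $j\in\mu(c)$. Write $\DA(P)$ for the outcome of student-proposing Deferred Acceptance with the original priorities. I use two classical facts: this outcome is stable \citep{gale}, and no student can obtain a better assignment from $\DA$ by misreporting \citep{dubins,roth82}.

A \emph{mechanism} $\varphi$ assigns to each report profile $P\in\mathcal P^n$ a lottery over pairs $(\succ^*,\mu)$, where $\succ^*$ is a profile of strict modified priorities and $\mu$ is a matching. Student $i$'s random assignment is $\varphi_i(P)$. The mechanism is \emph{deterministic} if every lottery is degenerate, which is the case studied by \citet{eguchi}.

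\subsection{Objectives}
The two policy axioms are Eguchi's, imposed on every realization.

\begin{definition}[Rank monotonicity and RD stability]
A mechanism is \emph{rank monotone} if, for every $P$ and every $(\succ^*,\mu)$ in the support of $\varphi(P)$,
\[
i\succ_c j\ \text{ and }\ r_{ic}(P_i)\le r_{jc}(P_j)\quad\Longrightarrow\quad i\succ^*_c j .
\]
It is \emph{RD stable} if $\mu$ is stable for $(P,\succ^*)$ for every such pair.
\end{definition}

A \emph{prior} is a profile $p=(p_i)_{i\in I}$ of full-support distributions on $\mathcal P$. Preferences are drawn independently, and $p_{-i}(P_{-i})=\prod_{j\ne i}p_j(P_j)$. The priors form a product of open simplices, which I endow with Lebesgue measure. A \emph{strategy} $s_i$ assigns a lottery over reports to each true preference. It is pure if these lotteries are degenerate. The \emph{outcome} of a strategy profile $s$ at true preferences $P$ is the random matching $\varphi(s(P))$, obtained by drawing the reports independently and then running $\varphi$.

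\begin{definition}[Ordinal Bayesian equilibrium]
The profile $s$ is an \emph{equilibrium} of $\varphi$ at $p$ if, for every $i$, every $P_i,Q_i\in\mathcal P$, and every $x\in C\cup\{\emptyset\}$,
\[
\sum_{P_{-i}}p_{-i}(P_{-i})\Pr\big[\varphi_i(s(P))\,R_i\,x\big]\ \ge\
\sum_{P_{-i}}p_{-i}(P_{-i})\Pr\big[\varphi_i(Q_i,s_{-i}(P_{-i}))\,R_i\,x\big].
\]
\end{definition}

\begin{definition}[$\eps$-strategy-proofness]
A mechanism is \emph{$\eps$-strategy-proof} if, for every $i$, $P$, $Q_i$, and $x$,
\[
\Pr\big[\varphi_i(P)\,R_i\,x\big]\ \ge\ \Pr\big[\varphi_i(Q_i,P_{-i})\,R_i\,x\big]-\eps .
\]
\end{definition}

The last definition says that a student whose utilities lie in $[0,1]$ gains at most $\eps$ in expectation by misreporting. Strategy-proofness is the case $\eps=0$. It implies that truth-telling is an equilibrium at every prior.

\section{Uniqueness of the Student-Proposing DA in Equilibrium}\label{sec:main}
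Once students may misreport in equilibrium, there are two ways for a mechanism to depart from $\DA$. It might rely on their uncertainty to deter manipulation, or it might accept manipulation and still favor the truly eager. The first theorem rules out both for almost every prior.

\begin{theorem}\label{thm:eq}
Fix any market, any rank monotone and RD stable mechanism $\varphi$, and any strategy profile $s$. At least one of the following holds.
\begin{enumerate}
\item[(i)] For every $P\in\mathcal P^n$, the outcome $\varphi(s(P))$ equals $\DA(P)$ with probability one.
\item[(ii)] The priors at which $s$ is an equilibrium lie in a closed set of measure zero.
\end{enumerate}
\end{theorem}

In particular, (i) holds whenever $s$ remains an equilibrium under all small perturbations of some prior. For deterministic mechanisms a single prior is enough. Following \citet{majumdar}, call $p$ \emph{generic} if, for each $i$, distinct subsets of $\mathcal P^{n-1}$ have distinct probabilities under $p_{-i}$.

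\begin{corollary}\label{cor:generic}
The generic priors form an open set of full measure. At a generic prior, every pure equilibrium of every deterministic, rank monotone, and RD stable mechanism has the outcome $\DA(P)$ at every $P$.
\end{corollary}

The proofs are in Appendix~\ref{proof:eq}, and the reasoning is as follows. The revelation principle does not reduce the problem to truthful equilibria, because rank monotonicity refers to reported ranks and need not survive composition with $s$. One consequence of it does survive. In equilibrium, a student who finds only one school acceptable reports it first. She can therefore be rejected only if the school is filled by students of higher original priority.

Next, consider two preferences of a student that have the same set $S$ of top schools, possibly in a different order. Each type can imitate the other, so both must receive a school in $S$ with the same interim probability. Outside a null set of priors, this equality must hold for each realization of the others' preferences.

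These two properties suffice. If a student does worse than under $\DA$, she also fails to obtain her $\DA$ school when it is her only acceptable school. Her seat then goes to a student of higher priority, who must herself be doing worse than under $\DA$. Counting such losses shows that they have probability zero, and a truncation argument then rules out gains.

The proof uses rank monotonicity only for students who report a school first. The conclusion therefore holds for every RD stable mechanism that never lets anyone overtake a student at her reported first choice. The same is true of Theorem~\ref{thm:upper} below.

\section{Analysis of Existing Mechanisms and Exceptional Priors}\label{sec:analysis}
In round $k$ of the Boston mechanism, each unassigned student applies to her $k$th acceptable school, and each school permanently admits applicants by priority until it is full. The outcome is stable when students are ordered first by reported rank and then by original priority, so the mechanism is rank monotone and RD stable. Corollary~\ref{cor:generic} shows that, under mild competition for seats, its participants cannot in general choose their reports on ordinal grounds.

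\begin{proposition}\label{prop:boston}
Suppose there are a student $i$, distinct schools $a$ and $b$, and disjoint sets $A,B\subseteq I\setminus\{i\}$ with $|A|=q_a$ and $|B|=q_b$. Suppose all members of $A$ have higher priority than $i$ at $a$, and some member of $B$ has lower priority than $i$ at $b$. Then the Boston mechanism has no pure equilibrium at any generic prior.
\end{proposition}

The proof is in Appendix~\ref{proof:boston}. It is natural to ask whether Corollary~\ref{cor:generic} holds for every prior, or for almost every correlated prior. Both statements are false.

\begin{example}\label{ex:boston}
There are three students and two schools $a,b$ with one seat each. Both schools have the priority order $1,2,3$. Consider truth-telling in the Boston mechanism under a full-support, possibly correlated, distribution of preferences, with beliefs formed by conditioning.

Student 1 always gets her first choice. Any student maximizes her chance of a given school by listing it first, and adding a second school never lowers her chance of being matched. So the only remaining constraint is that a student who accepts both schools cannot raise her chance of being matched by reversing her list.

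Write $a\ast$ for any list beginning with $a$. With the report $(a,b)$, student 2 is unmatched exactly when $P_1=a\ast$ and $P_3=b\ast$. With the same report, student 3 is unmatched exactly when students 1 and 2 list different schools first, or when $P_1=a\ast$ and $P_2=(a,b)$. Hence truth-telling is an equilibrium if and only if
\begin{align*}
\Pr[P_1=a\ast,\ P_2=(a,b),\ P_3=b\ast]&\le\Pr[P_1=b\ast,\ P_2=(a,b),\ P_3=a\ast],\\
\Pr[P_1=a\ast,\ P_2=(a,b),\ P_3=(a,b)]&\le\Pr[P_1=b\ast,\ P_2=(b,a),\ P_3=(a,b)],
\end{align*}
and the same two inequalities hold with $a$ and $b$ exchanged.

The uniform prior satisfies all four with equality. Under it, student 2 with preference $(a,b)$ is unmatched with probability $1/9$, whereas $\DA$ always matches her. Now add mass $2\eta>0$ to the profile $((b),(a,b),(a))$, mass $\eta$ to $((b),(b,a),(a,b))$, and the same masses to their mirror images, and renormalize. All four inequalities become strict. Truth-telling is thus an equilibrium on a nonempty open set of correlated priors.
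\end{example}

The next example shows that the exceptional set in Corollary~\ref{cor:generic} can contain all identically distributed priors. It also shows that the null set in Theorem~\ref{thm:eq} must be allowed to depend on the mechanism.

\begin{example}\label{ex:iid}
There are four students and two schools with one seat each, with priorities $\succ_a:2,3,1,4$ and $\succ_b:1,2,3,4$. Let $O$ be an empty preference, and put
\[
P'=\big((a,b),(b,a),(b,a),O\big),\qquad P''=\big((a,b),(b,a),O,(b,a)\big).
\]
Let $\mu^+$ assign student 1 to $a$ and student 2 to $b$, and let $\mu^-$ exchange these two seats. Then $\DA(P')=\mu^-$ and $\DA(P'')=\mu^+$. At $P'$, moving student 1 above student 3 at $a$ is rank monotone and makes $\mu^+$ stable. At $P''$, the matching $\mu^-$ is stable for the original priorities.

Given any prior $p$, choose $\theta',\theta''\in(0,1]$ with
\[
\theta'\,p_3((b,a))\,p_4(O)=\theta''\,p_3(O)\,p_4((b,a)).
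\]
Select $\mu^+$ with probability $\theta'$ at $P'$, select $\mu^-$ with probability $\theta''$ at $P''$, and use $\DA$ otherwise. The two changes cancel in the interim lotteries of students 1 and 2, and they do not affect students 3 and 4. Truth-telling is therefore an equilibrium at $p$, although the mechanism differs from $\DA$. If $p_3=p_4$, the choice $\theta'=\theta''=1$ makes the mechanism deterministic.
\end{example}

\section{When Small Gains from Misreporting Are Tolerated}\label{sec:approx}
I now drop the prior and suppose that students ignore sufficiently small gains. The characterization of $\DA$ then holds approximately.

\begin{theorem}\label{thm:upper}
In any market with $n$ students, let $\varphi$ be rank monotone, RD stable, and $\eps$-strategy-proof. Then, for every $P\in\mathcal P^n$,
\[
\sum_{i\in I}\Pr\big[\varphi_i(P)\ne \DA_i(P)\big]\ \le\ n^2\,2^n\,\eps .
\]
\end{theorem}

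The proof is in Appendix~\ref{proof:upper}. The bound does not depend on the number of schools or their capacities. At $\eps=0$ it shows that randomization gives a strategy-proof designer no additional freedom.

The exponential factor may look like a defect of the proof. Indeed, if priorities are never modified, the sum is at most $n\eps$. In that case no student does better than under $\DA$ \citep{gale}. She can also secure her $\DA$ school by listing it alone, because all stable matchings match the same students \citep{roth86}. The next theorem shows that rank dependence changes the answer.

\begin{theorem}\label{thm:lower}
For every $n\ge19$, there are a market with $n$ students and a rank monotone, RD stable mechanism with the following properties.
\begin{enumerate}
\item[(i)] It is $\eps$-strategy-proof with $\eps=8\cdot2^{-\sqrt{n/3}}$.
\item[(ii)] At some preference profile, with probability one, a student is admitted to her first choice while a student of higher original priority prefers that school to her own assignment. The outcome there never equals $\DA$.
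\end{enumerate}
The mechanism runs student-proposing Deferred Acceptance on the modified priorities.
\end{theorem}

The construction is in Appendix~\ref{proof:lower}. Its building block is a school with two seats, held by a low-priority and a high-priority incumbent who both rank it low. Two outsiders, who have priority over both incumbents, each apply to it with probability $w$.

If the outsiders' applications are made mutually exclusive, the low incumbent loses her seat with probability $2w$. If they are made to coincide, the high incumbent loses hers with probability $w$. The mechanism can use either correlation without changing any outsider's own lottery. So if either incumbent tries to protect herself by ranking the school first, the mechanism can keep her risk unchanged while respecting her priority. When she does not try, any shortfall in her risk is made up by giving her seat to a more eager student. Two risks of size $w$ thus support risks of sizes $2w$ and $w$, with no new incentive to misreport. A triangular array of about $M^2/2$ such schools doubles an initial risk $M$ times, and only the students who bear the initial risk can gain by misreporting.

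Let $K(n)$ be the smallest factor that can replace $n^22^n$ in Theorem~\ref{thm:upper}. For $n\ge 19$, the two theorems give
\[
\tfrac18\,2^{\sqrt{n/3}}\ \le\ K(n)\ \le\ n^2\,2^n .
\]
This rules out polynomial and quasi-polynomial bounds. I have not determined the order of $\log K(n)$ between $\sqrt n$ and $n$. Theorem~\ref{thm:lower} is also a worst-case statement, and it makes no claim about typical markets or preferences.

\section{Conclusion}\label{sec:conclusion}
The obstacle to rewarding eagerness does not come from insisting on dominant strategies, on truthful reports, or on deterministic rules. With independent preferences, an ordinal equilibrium that survives small changes in the prior must deliver the Deferred Acceptance outcome. The same outcome is approached as the gains from misreporting vanish, but those gains may have to be extremely small before the approximation takes hold.

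Two questions remain. One is the exact growth of $K(n)$. The other is whether a polynomial bound holds on average, when preferences are drawn from a natural distribution.

\appendix
\section{Proofs}\label{app}
\subsection{A counting lemma}
An \emph{outcome function} $\chi$ assigns a random matching to every $P\in\mathcal P^n$. It is individually rational if every matching in the support of $\chi(P)$ is individually rational at $P$. It \emph{protects singletons} if, whenever $c$ is the only acceptable school in $P_i$, every matching in the support of $\chi(P)$ either assigns $i$ to $c$ or fills $c$ with students $j\succ_c i$.

Rank monotonicity and RD stability imply the following property.
\begin{quote}
(F) If $i$ reports $c$ first and is not assigned to it, then $c$ is full and every student $j$ assigned to it satisfies $j\succ_c i$.
\end{quote}
Indeed, RD stability says that $c$ is full and that $j\succ_c^*i$. If $i\succ_c j$, rank monotonicity would give $i\succ_c^*j$, because $i$ ranks $c$ first.

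For a school $c$ that is acceptable under $P_i$, let $P_i^c$ be obtained from $P_i$ by moving $\emptyset$ to the position just below $c$.

\begin{lemma}\label{lem:key}
Let $\chi$ be individually rational and protect singletons. Suppose that, for all $i$, all $P$, and all schools $c$ acceptable under $P_i$,
\begin{align}
\Pr[\chi_i(P)\,R_i\,c]&\ \ge\ \Pr[\chi_i((c),P_{-i})=c]-\eps,\label{eq:single}\\
\Pr[\chi_i(P_i^c,P_{-i})\neq\emptyset]&\ \ge\ \Pr[\chi_i(P)\,R_i\,c]-\eps.\label{eq:trunc}
\end{align}
Then $\sum_i\Pr[\chi_i(P)\ne\DA_i(P)]\le n^22^n\eps$ for every $P$.
\end{lemma}

\begin{proof}
\emph{Step 1: losses.} Fix $P$ and let $\mu=\DA(P)$. Let $A$ be the set of students matched by $\mu$, and let $k=|A|$. I claim that
\begin{equation}\label{eq:loss}
\sum_{i\in I}\Pr[\mu(i)\,P_i\,\chi_i(P)]\ \le\ k\,2^{k-1}\eps .
\end{equation}
By individual rationality, only students in $A$ contribute to the sum. For $S\subseteq A$, let $P^S$ be obtained from $P$ by replacing the preference of each $i\in S$ with $(\mu(i))$. For $i\in A$, define
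\[
d_i(S)=\Pr\big[\mu(i)\,P_i^S\,\chi_i(P^S)\big].
\]
If $i\in S$, this is the probability that $i$ is not assigned to $\mu(i)$. Hence \eqref{eq:single} gives
\begin{equation}\label{eq:edge}
d_j(S)\le d_j(S\cup\{j\})+\eps\qquad\text{for all }j\in A\setminus S.
\end{equation}
I next show that
\begin{equation}\label{eq:node}
\sum_{i\in S}d_i(S)\ \le\ \sum_{j\in A\setminus S}d_j(S).
\end{equation}
Take a matching $\nu$ in the support of $\chi(P^S)$, and a school $c$ for which $S_c=(S\cap\mu(c))\setminus\nu(c)$ is nonempty. Pick $i\in S_c$. Since $\chi$ protects singletons, $|\nu(c)|=q_c\ge|\mu(c)|$, and so
\[
|\nu(c)\setminus\mu(c)|\ \ge\ |\mu(c)\setminus\nu(c)|\ \ge\ |S_c|.
\]
Consider any $j\in\nu(c)\setminus\mu(c)$. She is not in $S$, because members of $S$ can be assigned only to their $\mu$-schools. Also $j\succ_c i$, so the stability of $\mu$ gives $\mu(j)\,P_j\,c$. Individual rationality gives $c\,P_j\,\emptyset$. Thus $j\in A\setminus S$, and she prefers $\mu(j)$ to $\nu(j)$. The sets $\nu(c)\setminus\mu(c)$ are disjoint across schools. Summing over schools and taking expectations proves \eqref{eq:node}.

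There are $k2^{k-1}$ pairs $(S,j)$ with $j\in A\setminus S$. Summing \eqref{eq:edge} over them and then applying \eqref{eq:node},
\[
\sum_{S\subseteq A}\ \sum_{j\in A\setminus S}d_j(S)
\ \le\ k2^{k-1}\eps+\sum_{S\ne\emptyset}\ \sum_{i\in S}d_i(S)
\ \le\ k2^{k-1}\eps+\sum_{S\ne\emptyset}\ \sum_{j\in A\setminus S}d_j(S).
\]
Canceling the terms with $S\ne\emptyset$ leaves \eqref{eq:loss}.

\emph{Step 2: gains.} Fix a student $i$ for whom $\mu(i)$ is not the top alternative, and let $c$ be the school just above $\mu(i)$ in $P_i$. Put $P'=(P_i^c,P_{-i})$ and $\mu'=\DA(P')$. Strategy-proofness of $\DA$ implies $\mu'(i)=\emptyset$.

Suppose every student weakly prefers a matching $\nu$ to $\mu'$ at $P'$. Then everyone matched by $\mu'$ is matched by $\nu$. Moreover, $|\nu(b)|\le|\mu'(b)|$ for each school $b$: either $b$ is full under $\mu'$, or nobody prefers $b$ to her $\mu'$-assignment and so $\nu(b)\subseteq\mu'(b)$. The two matchings therefore match the same students, and $\nu(i)=\emptyset$.

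It follows that $\chi(P')$ matches $i$ only when some student does worse than under $\mu'$. By \eqref{eq:loss} at $P'$, where at most $n-1$ students are matched, this has probability at most $(n-1)2^{n-2}\eps$. Now \eqref{eq:trunc} yields
\[
\Pr[\chi_i(P)\,P_i\,\mu(i)]=\Pr[\chi_i(P)\,R_i\,c]\le\big(1+(n-1)2^{n-2}\big)\eps\le n2^{n-1}\eps .
\]
Adding these bounds over all students to \eqref{eq:loss} gives at most $(n^2+n)2^{n-1}\eps\le n^22^n\eps$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:eq} and Corollary~\ref{cor:generic}}\label{proof:eq}
Let $\chi(P)=\varphi(s(P))$. If $s$ is not an equilibrium at any prior, (ii) holds. Assume from now on that it is an equilibrium at some prior.

\emph{Step 1: $\chi$ is individually rational.} An empty report leaves a student unmatched for sure. In equilibrium she must therefore receive an alternative at least as good as $\emptyset$ with interim probability one. By full support, this holds at every $P_{-i}$.

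\emph{Step 2: a student with an empty preference submits an empty report.} Consider any profile of empty true preferences. By Step 1, nobody is matched. If some report listed a school with positive probability, that school would be vacant and reported as desired, contrary to RD stability.

Consequently, when all the other students have empty preferences, student $i$ receives the first alternative in her report. This event has positive probability.

\emph{Step 3: $\chi$ protects singletons.} Let $c$ be the only acceptable school in $P_i$. Taking $x=c$ in the definition of equilibrium shows that each report in the support of $s_i(P_i)$ maximizes the interim probability of obtaining $c$. By Step 2 this maximum is positive, so no such report is empty. Nor can such a report rank another school first, since by Step 2 she would sometimes receive that school, contrary to Step 1. Thus she always reports $c$ first, and (F) applies.

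\emph{Step 4: invariance implies (i).} Say that $P_i$ and $P_i'$ \emph{share} a nonempty set $S\subseteq C$ if $S$ consists of the top $|S|$ alternatives in both. For such a triple, define
\[
\Delta(P_{-i})=\Pr[\chi_i(P_i,P_{-i})\in S]-\Pr[\chi_i(P_i',P_{-i})\in S].
\]
Call $\chi$ \emph{invariant} if $\Delta$ is identically zero for every student and every such triple.

Suppose $\chi$ is invariant. Let $c$ be acceptable under $P_i$, and let $S=\{x:x\,R_i\,c\}$. The preferences $P_i$ and $P_i^c$ share $S$, which gives \eqref{eq:trunc} with $\eps=0$. Let $\hat P_i$ be obtained from $P_i$ by moving $c$ to the top. It shares $S$ with $P_i$ and shares $\{c\}$ with $(c)$. Hence
\[
\Pr[\chi_i(P)\in S]=\Pr[\chi_i(\hat P_i,P_{-i})\in S]\ge\Pr[\chi_i(\hat P_i,P_{-i})=c]=\Pr[\chi_i((c),P_{-i})=c],
\]
which is \eqref{eq:single} with $\eps=0$. Lemma~\ref{lem:key} now gives (i).

\emph{Step 5: failure of invariance implies (ii).} Let $P_i$ and $P_i'$ share $S$, and let $s$ be an equilibrium at $p$. Type $P_i$ can use the lottery $s_i(P_i')$, and type $P_i'$ can use $s_i(P_i)$. The set $S$ is an upper contour set for both types, and both hold the belief $p_{-i}$. The two equilibrium inequalities therefore give
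\begin{equation}\label{eq:poly}
\sum_{P_{-i}}\Delta(P_{-i})\prod_{j\ne i}p_j(P_j)=0 .
\end{equation}
The left side is a polynomial in $p$. When $p_{-i}$ is concentrated on a single profile $P_{-i}$, its value is $\Delta(P_{-i})$. So if $\Delta$ is not identically zero, the polynomial does not vanish identically on the affine hull of the set of priors. Its zero set is then closed and null, which proves (ii) and the theorem.

For the corollary, the nongeneric priors are those satisfying one of finitely many equations of the form \eqref{eq:poly}, where $\Delta$ is the difference of the indicators of two distinct sets. They therefore form a closed null set. If $\varphi$ is deterministic and $s$ is pure, each function $\Delta$ in Step 4 is a difference of two indicators. At a generic prior, \eqref{eq:poly} forces the two indicators to coincide. Thus $\chi$ is invariant, and Step 4 applies. \qed

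\subsection{Proof of Proposition~\ref{prop:boston}}\label{proof:boston}
Suppose there is a pure equilibrium at a generic prior. Its outcome is $\DA$ by Corollary~\ref{cor:generic}. When all other students have empty preferences, a student receives her reported first alternative by Step 2 above, while $\DA$ gives her the true one. So every type reports her true first alternative first.

Let the members of $A$ have preference $(a)$, let those of $B$ have $(b)$, let $i$ have $(a,b)$, and let everyone else have an empty preference. The first round of the Boston mechanism fills $a$ with $A$ and $b$ with $B$. But $\DA$ assigns $i$ to $b$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{proof:upper}
Take $\chi=\varphi$. It is individually rational by RD stability, and it protects singletons by (F). Inequality \eqref{eq:single} follows from the incentive constraint of type $P_i$ against the report $(c)$. Inequality \eqref{eq:trunc} follows from that of type $P_i^c$ against the report $P_i$. Apply Lemma~\ref{lem:key}. \qed

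\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}
Let $M\ge1$ be the largest integer with $3M^2+8M+8\le n$. Then $n<3(M+3)^2$. Put
\[
T=\frac{(M+1)(M+2)}2,\qquad \delta=\frac1{2^{M+1}-1}\le2^{-M}<8\cdot2^{-\sqrt{n/3}} .
\]
I construct a $\delta$-strategy-proof mechanism.

\paragraph{Step 1: the market.}
There are $T$ \emph{network schools} $c_{r,k}$, where $0\le k\le r\le M$, ordered lexicographically by $(r,k)$. The schools $c_{r,0}$ are \emph{sources} and have one seat. The other network schools have two seats. There are three further schools $y_1,y_2,y_3$, each with $T$ seats.

Every student has a \emph{home} school.
\begin{itemize}
\item Each $c_{r,k}$ is the home of a \emph{low incumbent} $\ell_{r,k}$ and a \emph{challenger} $x_{r,k}$. If $k\ge1$, it is also the home of a \emph{high incumbent} $h_{r,k}$.
\item Each of $y_1,y_2,y_3$ is the home of $T+1$ \emph{residents}.
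\end{itemize}
This accounts for $3M^2+8M+8$ students. Any remaining students are additional residents of $y_1$.

Some incumbents have a \emph{fallback} school, which comes later than their home:
\[
\ell_{r,k}\mapsto c_{r,k+1}\ \ (k<r),\qquad
\ell_{r,r}\mapsto c_{r+1,r+1}\ \ (r<M),\qquad
h_{r,k}\mapsto c_{r+1,k}\ \ (r<M).
\]
Each $c_{r,k}$ with $k\ge1$ is the fallback of exactly two incumbents, called its \emph{feeders}. One is $\ell_{r,k-1}$. The other is $h_{r-1,k}$ if $k<r$, and $\ell_{r-1,r-1}$ if $k=r$.

The \emph{safe set} $Z_i$ of student $i$ consists of $\emptyset$, her fallback if she has one, and $y_1,y_2,y_3$ if she is a challenger. The priority order at each school $c$ has three tiers:
\begin{enumerate}
\item the students with $c\in Z_i$;
\item the students whose home is $c$, where at a network school the high incumbent (if any) is above the low incumbent, who is above the challenger;
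\item all other students.
\end{enumerate}
The remaining comparisons are fixed arbitrarily. The first tier has at most $q_c$ members, and the second has more than $q_c$.

A report of student $i$ is \emph{regular} if it ranks her home above every element of $Z_i$. For any report, let $z_i$ be its best element in $Z_i$.

Define a regular \emph{base profile} as follows. Challengers and residents list only their homes. An incumbent first lists $T-2$ network schools other than her home and fallback. She then lists $y_1,y_2$, and also $y_3$ if she is a high incumbent. Finally she lists her home, followed by her fallback if she has one. In a regular report of a challenger, only network schools can precede her home. The rank of the home school is therefore
\begin{equation}\label{eq:ranks}
\begin{cases}
\text{at most }T&\text{for a challenger with a regular report},\\
T+1&\text{for a low incumbent with her base report},\\
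T+2&\text{for a high incumbent with her base report}.
\end{cases}
\end{equation}

\paragraph{Step 2: stable matchings.}
Let $\succ^*$ differ from $\succ$ only within second tiers, and let $\mu$ be stable for $\succ^*$ at some report profile. Each student $i$ receives at least $z_i$, because first tiers do not exceed capacity.

Suppose that all reports are regular. I claim that nobody is assigned to a school at which she is in the third tier. Call such a student an outsider, and let $b_c$ be the number of outsiders assigned to $c$. If $b_c\ge1$, stability requires every student whose home is $c$ to be assigned to $c$ or to a school she prefers. In the latter case she is an outsider, by regularity. At most $q_c-b_c$ of these students are at $c$, so at least $b_c+1$ of them are outsiders. Summing over the schools with $b_c\ge1$ produces more outsiders than there are. This proves the claim.

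Each student is therefore either at home or at $z_i$. In the second case I call her \emph{displaced}. Stability now determines $\mu$ school by school, with the network schools taken in order and $y_1,y_2,y_3$ taken last:
\begin{quote}
(R) School $c$ admits the displaced students with $z_i=c$, called its \emph{arrivals}. It gives its remaining seats to its home students in the order $\succ_c^*$.
\end{quote}
Arrivals always come from earlier schools. So, given $\succ^*$, whether a student is displaced does not depend on which regular report she submits.

Suppose instead that $i$'s report is irregular and all the others are regular. Then $\DA$ assigns her $z_i$. To see this, suppose it assigned her a school $c$ that is neither her home nor in $Z_i$. By strategy-proofness of $\DA$, she would also receive $c$ by listing $c$ and then her home. That report is regular, which contradicts the claim. So she receives her home or an element of $Z_i$. She receives at least $z_i$, and she ranks $z_i$ above her home, so she receives $z_i$.

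\paragraph{Step 3: weights and chains.}
Order the incumbents by their homes, with the low incumbent before the high incumbent at each school. Give them the weights
\[
w(\ell_{r,k})=2^k\delta,\qquad w(h_{r,k})=2^{k-1}\delta .
\]
Both feeders of $c_{r,k}$ have weight $2^{k-1}\delta$. The \emph{starters} are the source incumbents and the high incumbents, so each network school is the home of exactly one. Their total weight is $\sum_{r=0}^M2^r\delta=1$.

The \emph{chain} of a starter $e$ begins with $e$. Each member who has a fallback is followed by the low incumbent of that school. Chains move strictly forward, and two chains that meet coincide from then on. For every incumbent $i$,
\begin{equation}\label{eq:chain}
\sum_{e:\ i\text{ is in the chain of }e}w(e)=w(i).
\end{equation}
This follows by induction along the order. A starter belongs only to her own chain. For $k\ge1$, a chain contains $\ell_{r,k}$ exactly when it contains one of the two feeders of $c_{r,k}$, and no chain contains both.

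\paragraph{Step 4: the mechanism.}
If some report is irregular, leave the priorities unchanged and run $\DA$. Otherwise, draw a starter $e$ with probability $w(e)$ and form a set $E$ of incumbents as follows.

If every incumbent submits her base report, let $E=\{e\}$. If not, let $j$ be the first incumbent whose report differs from her base report. If $e$ does not precede $j$, let $E=\emptyset$. If $e$ precedes $j$, let $E=\{e\}$, with two exceptions. Both arise when $j$ is the high incumbent of a school $g$, whose feeders I label $a$ and $b$ in a fixed way.
\begin{itemize}
\item If the chain of $e$ contains $a$, draw a second starter $e'$ from those whose chains contain $b$, with probability $w(e')/w(b)$. Let $E=\{e,e'\}$.
\item If the chain of $e$ contains $b$, let $E$ consist of the low incumbent of $g$ alone.
\end{itemize}
The members of $E$ have distinct homes. At the home of each member, reverse the order of the block formed by that member and the home students below her. Make no other change, and run Deferred Acceptance with the resulting priorities.

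The mechanism is RD stable by construction. Every incumbent in a reversed block submits her base report, since she precedes $j$ whenever $j$ exists. By \eqref{eq:ranks}, a student therefore overtakes another only at a school that she ranks strictly higher. So the mechanism is rank monotone.

At the base profile, (R) shows that $e$ is displaced and the challenger at her home is admitted. This proves part (ii) of the theorem.

\paragraph{Step 5: probabilities of displacement.}
Suppose all reports are regular and all incumbents preceding incumbent $i$ submit their base reports. I claim that $i$ is displaced with probability $w(i)$. The only exception is that a source incumbent who departs from her base report is displaced with probability $0$.

Here either $j$ does not exist, or $i$ weakly precedes $j$. All incumbents at schools before $i$'s home thus submit base reports and move to their fallbacks when displaced. By (R), if $E$ consists of one starter, then $i$ is displaced exactly when she is in that starter's chain. If $E=\emptyset$, she is not displaced.

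Suppose $j$ does not exist or is a low incumbent. Unless $i=j$ is a source incumbent, every starter whose chain contains $i$ is retained in $E$ when drawn, and \eqref{eq:chain} gives the claim. If $i=j$ is a source incumbent, the only such starter is $j$ herself, who is never in $E$.

Now suppose $j$ is the high incumbent of $g$. When $E=\{e,e'\}$, the two chains do not meet before $g$, because they reach $g$ through different feeders. Each school before $g$ therefore has at most one arrival. By (R), the incumbents displaced before $g$ are exactly the members of the two chains. This includes the case in which one chain arrives at the home of the other starter: the arrival and the challenger then take the two seats. When $E$ consists of the low incumbent of $g$, no incumbent is displaced before $g$.

Each starter $f$ preceding $j$ belongs to $E$ with probability $w(f)$. This is immediate unless her chain contains $b$. In that case the probability is $w(a)\,w(f)/w(b)=w(f)$, by \eqref{eq:chain} and $w(a)=w(b)$. Hence \eqref{eq:chain} proves the claim for every $i$ whose home precedes $g$.

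It remains to consider the two incumbents of $g$. With probability $w(a)$, the chain of $e$ contains $a$. Then $g$ has two arrivals, and both incumbents are displaced. With probability $w(b)$, the chain contains $b$. Then $g$ has no arrival, and only its low incumbent is displaced, by the challenger. In all other cases neither is displaced. The resulting probabilities are $w(a)+w(b)$ for the low incumbent and $w(a)$ for the high incumbent, which are their weights.

\paragraph{Step 6: incentives.}
Fix a student $i$ and the other reports. If one of these is irregular, she faces $\DA$ and cannot gain. Suppose they are all regular. By Step 2, an irregular report gives her an element of $Z_i$, namely $z_i$, for sure. A regular report gives her either her home or $z_i$.

The probability of her home varies by at most $\delta$ across her regular reports. If she is a challenger, a resident, or an incumbent preceded by one who departs from her base report, then the law of $E$ does not depend on which regular report she submits. By Step 2, neither does this probability. In the remaining case Step 5 applies. The probability then varies only for a source incumbent, whose weight is $\delta$.

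Finally, let $U$ be an upper contour set of her true preference. If $U$ meets $Z_i$, truth-telling gives her an element of $U$ for sure. If $U$ contains neither her home nor an element of $Z_i$, no report gives her an element of $U$. Otherwise, $U$ contains her home and is disjoint from $Z_i$. Her true preference is then regular, and no report raises the probability of $U$ by more than $\delta$. The mechanism is therefore $\delta$-strategy-proof, which proves part (i). \qed

\begin{thebibliography}{99}
\small

\bibitem[Abdulkadiro\u{g}lu et~al.(2009)]{apr}
Abdulkadiro\u{g}lu, A., Pathak, P.~A., and Roth, A.~E. (2009). Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match. \emph{American Economic Review}, 99:1954--1978.

\bibitem[Alcalde and Barber\`a(1994)]{alcalde}
Alcalde, J. and Barber\`a, S. (1994). Top dominance and the possibility of strategy-proof stable solutions to matching problems. \emph{Economic Theory}, 4:417--435.

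\bibitem[Alva and Manjunath(2019)]{alva}
Alva, S. and Manjunath, V. (2019). Strategy-proof Pareto-improvement. \emph{Journal of Economic Theory}, 181:121--142.

\bibitem[Ayoade and P\'apai(2023)]{ayoade}
Ayoade, N. and P\'apai, S. (2023). School choice with preference rank classes. \emph{Games and Economic Behavior}, 137:317--341.

\bibitem[Bhargava et~al.(2015)]{bhargava}
Bhargava, M., Majumdar, D., and Sen, A. (2015). Incentive-compatible voting rules with positively correlated beliefs. \emph{Theoretical Economics}, 10:867--885.

\bibitem[Dasgupta and Mishra(2022)]{dasgupta}
Dasgupta, S. and Mishra, D. (2022). Ordinal Bayesian incentive compatibility in random assignment model. \emph{Review of Economic Design}, 26:651--664.

\bibitem[d'Aspremont and Peleg(1988)]{daspremont}
d'Aspremont, C. and Peleg, B. (1988). Ordinal Bayesian incentive compatible representations of committees. \emph{Social Choice and Welfare}, 5:261--279.

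\bibitem[Dubins and Freedman(1981)]{dubins}
Dubins, L.~E. and Freedman, D.~A. (1981). Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly}, 88:485--494.

\bibitem[Dur et~al.(2022)]{dur}
Dur, U., Pathak, P.~A., Song, F., and S\"onmez, T. (2022). Deduction dilemmas: The Taiwan assignment mechanism. \emph{American Economic Journal: Microeconomics}, 14(1).

\bibitem[Eguchi(2026)]{eguchi}
Eguchi, M. (2026). The limits of rank-dependent priorities in school choice. arXiv:2609.39425.

\bibitem[Ehlers and Mass\'o(2007)]{ehlers}
Ehlers, L. and Mass\'o, J. (2007). Incomplete information and singleton cores in matching markets. \emph{Journal of Economic Theory}, 136:587--600.

\bibitem[Featherstone and Niederle(2016)]{featherstone}
Featherstone, C.~R. and Niederle, M. (2016). Boston versus deferred acceptance in an interim setting: An experimental investigation. \emph{Games and Economic Behavior}, 100:353--375.

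\bibitem[Gale and Shapley(1962)]{gale}
Gale, D. and Shapley, L.~S. (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly}, 69:9--15.

\bibitem[Hirata and Kasuya(2017)]{hirata}
Hirata, D. and Kasuya, Y. (2017). On stable and strategy-proof rules in matching markets with contracts. \emph{Journal of Economic Theory}, 168:27--43.

\bibitem[Jaramillo et~al.(2021)]{jaramillo}
Jaramillo, P., Kay{\i}, \c{C}., and Klijn, F. (2021). School choice: Nash implementation of stable matchings through rank-priority mechanisms. \emph{Journal of Mathematical Economics}, 95:102496.

\bibitem[Majumdar and Sen(2004)]{majumdar}
Majumdar, D. and Sen, A. (2004). Ordinally Bayesian incentive compatible voting rules. \emph{Econometrica}, 72:523--540.

\bibitem[Mayr and Subramanian(1992)]{mayr}
Mayr, E.~W. and Subramanian, A. (1992). The complexity of circuit value and network stability. \emph{Journal of Computer and System Sciences}, 44:302--323.

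\bibitem[Mishra(2016)]{mishra}
Mishra, D. (2016). Ordinal Bayesian incentive compatibility in restricted domains. \emph{Journal of Economic Theory}, 163:925--954.

\bibitem[P\'apai(2026)]{papai}
P\'apai, S. (2026). Singleton-attainability and transparent access in matching. arXiv:2609.27293.

\bibitem[Roth(1982)]{roth82}
Roth, A.~E. (1982). The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research}, 7:617--628.

\bibitem[Roth(1986)]{roth86}
Roth, A.~E. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica}, 54:425--427.

\bibitem[Sasaki(2025)]{sasaki}
Sasaki (2025). Paper on school choice with rank-dependent priorities, as cited in Eguchi (2026).

\end{thebibliography}
\end{document}
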